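\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Inverse Problem on Meyer Sets]{On the Inverse Diffraction Problem for Measures with Meyer Set Support}
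\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the diffraction measures of bounded weighted Dirac combs with Meyer set support in $\RR^d$: they are exactly the mixtures of translated Bragg spectra of weighted model sets. We deduce a complete description of the singular continuous components of the diffraction of Meyer sets, and of the absolutely continuous components up to a constant background. We next ask whether every positive definite measure supported inside a model set is an autocorrelation. The answer depends on the dimension $m$ of the internal space. A solution with Meyer set support always exists if and only if $m\le 1$. A translation bounded solution always exists if $m\le 3$, but not if $m\ge 12$. Finally, we exhibit a positive and positive definite measure with finite support which is not an autocorrelation of any translation bounded measure.
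\end{abstract}

\maketitle

\section{Introduction}

Quasicrystals were recognised through a diffraction pattern which no solid was thought able to produce \cite{She}. A basic question of mathematical diffraction theory is therefore which patterns can occur at all.

In the framework of Hof \cite{Hof}, a solid is a translation bounded measure $\omega$ on $\RR^d$. Its autocorrelation $\gamma$ is translation bounded and positive definite, and its diffraction is the positive measure
\[
\widehat\gamma=(\widehat\gamma)_{pp}+(\widehat\gamma)_{ac}+(\widehat\gamma)_{sc}\,.
\]
The \textbf{inverse problem} asks for the structures $\omega$ with a prescribed diffraction \cite{BMRS,TAO}. We are concerned with the existence of a solution.

Finite positive measures can be realised by bounded functions, an idea which goes back to Wiener and Wintner \cite{WW}; see \cite{BKM} for a recent explicit solution in the case of a sphere. The diffraction of a Delone set is never finite, and for infinite measures much less is known. Lenz and Moody \cite{LM} showed that every positive, symmetric, pure point measure which is the Fourier transform of a measure is the diffraction of an abstract stationary process. These processes need not be measure valued \cite{TB,Ter}, so their theorem does not decide if there is a solution in the sense of Hof.

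\smallskip

For Meyer sets \cite{Meyer}, strong necessary conditions are available. Strungaru \cite{NS} proved that the Fourier transform of any transformable measure with Meyer set support is the convolution of a cut and project comb with a finite measure, and that its three spectral components are norm almost periodic. He refined these results in \cite{NS2}, and lifted such measures to the lattice of the cut and project scheme in \cite{NS3}. The pure point component was also studied by Aujogue \cite{JBA}. These results leave open which measures actually appear.

Our first goal is to answer this question. Given a cut and project scheme $(\RR^d,\RR^m,\cL)$ and a weight function $h$ on the internal space, the Bragg spectrum of the corresponding weighted model set is, up to a constant,
\[
\sigma_h=\sum_{(\kappa,\eta)\in\cL^0}|\widehat h(-\eta)|^2\,\delta_\kappa\,.
\]
We prove in Theorem~\ref{T1} that a measure is the diffraction of a bounded weighted Dirac comb with Meyer set support if and only if it has the form
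\begin{equation}\label{mix}
\sigma=\int \delta_k*\sigma_h \dd\nu(k,h)\,,
\end{equation}
where $\nu$ is a finite positive measure and the weights $h$ lie in a fixed compact family. Thus all diffuse scattering of such combs is a superposition of shifted Bragg spectra. The theorem also gives an equivalent positivity condition on $\gamma$.

We then pass to point sets. By Corollary~\ref{C2}, the singular continuous components of the diffraction of Meyer sets are precisely the symmetric singular continuous measures of the form \eqref{mix}. The same holds for the absolutely continuous components, up to an added multiple of Lebesgue measure.

\smallskip

Our second goal is to decide whether positive definiteness alone guarantees a solution. Consider the positive definite measures supported inside the model sets of a scheme with dense projection to $\RR^m$. We show that all of them are autocorrelations of combs with Meyer set support if and only if $m\le1$. For $m\le3$, which includes the octagonal and icosahedral schemes, all of them are still autocorrelations of translation bounded measures. For $m\ge12$ this fails too. These statements are collected in Theorem~\ref{T6}.

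The obstruction already occurs for very simple measures. In Theorem~\ref{T5} we write down a positive and positive definite measure with \emph{finite} support which is not an autocorrelation of any translation bounded measure. Its periodisation has lattice supported Fourier transform, and gives an instance of the problem of Lenz and Moody with no translation bounded solution (Corollary~\ref{C3}).

\smallskip

Let us outline the proofs. To realise \eqref{mix}, we place independent random modulated model sets on larger and larger cubes, in the spirit of \cite{WW}. For the converse we use convex duality, as in the realisability theory of point processes \cite{KLS}, and we smear each atom into a bump on $\RR^d\times\RR^m$. This last device is adapted from the ping-pong lemma of \cite{NS} and the lift in \cite{NS3}.

The remaining results concern sums of squares. The positive ones rest on theorems of Boas--Kac and Fefferman--Phong. The negative ones use non-negative polynomials which are not sums of squares, first applied to positive definite functions by Calder\'on and Pepinsky \cite{CP} and Rudin \cite{Rud}; see also \cite{Sch}. Such a polynomial obstructs smooth square roots, whereas a translation bounded solution only provides square roots in the Wiener algebra. We bridge this gap by placing the singularity along a curved variety of high dimension. There, functions in the Wiener algebra behave on average like smooth functions, a phenomenon related to Schwartz's example of the failure of spectral synthesis \cite{Schw}. For matrices without translation invariance, a similar factorisation problem was answered in the negative, by other means, in \cite{BJ}.

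\section{Definitions and Notations}

We refer to \cite{TAO} for background. Measures are complex Radon measures, and $\|\mu\|$ is the total variation of a finite measure. We write $B_R$ for the closed centred ball of radius $R$, and $|A|$ for the volume of $A$. Cubes are half-open and parallel to the axes. The letter $C$ denotes constants which may change from line to line.

On $\RR^n$ we put $\widetilde f(x)=\overline{f(-x)}$ and $\widehat f(k)=\int e^{-ik\cdot x}f(x)\dd x$, and likewise for finite measures. The dual Haar measure is $\dd\lambda(k)=(2\pi)^{-n}\dd k$. The Fourier transform of a positive definite measure $\gamma$ is the positive measure $\widehat\gamma$ with $\gamma(f)=\int\widehat f(-k)\dd\widehat\gamma(k)$ for all $f\in\Cc^\infty$. We also use the amalgam norm
\[
\|f\|_\cW:=\sum_{j\in\ZZ^n}\ \sup_{j+[0,1)^n}|f|\,.
\]

\begin{definition}
A measure $\omega$ on $\RR^d$ is \textbf{translation bounded} if $\sup_t|\omega|(t+[0,1]^d)<\infty$. An \textbf{autocorrelation} of $\omega$ is a vague limit
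\[
\gamma=\lim_n\frac1{|A_n|}\,\omega|_{A_n}*\widetilde{\omega|_{A_n}}
\]
along a van Hove sequence $(A_n)$, and $\widehat\gamma$ is the corresponding \textbf{diffraction}. A point set $\Lambda$ is identified with $\sum_{x\in\Lambda}\delta_x$.
\end{definition}

In all our existence results, the limit exists along the balls $B_R$ as $R\to\infty$. All our necessary conditions and non-existence results hold for arbitrary van Hove sequences.

\begin{definition}
A \textbf{cut and project scheme} (or \textbf{CPS}) is a triple $(\RR^d,\RR^m,\cL)$, where $\cL\subset\RR^d\times\RR^m$ is a lattice which projects injectively to $\RR^d$. We write $\cL=\{(x,x^\star):x\in L\}$ and $\oplam(W)=\{x\in L:x^\star\in W\}$. The CPS is \textbf{dense} if $L^\star$ is dense in $\RR^m$.
\end{definition}

Denseness is often part of the definition. By not requiring it, we can use Euclidean internal spaces for all Meyer sets. The dual lattice is
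\[
\cL^0=\{(\kappa,\eta):\kappa\cdot x+\eta\cdot x^\star\in2\pi\ZZ\text{ for all }x\in L\}\,.
\]
For each CPS we fix a Borel fundamental domain $D\subseteq B_r\times B_r$, so that $\dens(\cL)=1/|D|$. The set $\oplam(W)$ is uniformly discrete if $W$ is bounded, and relatively dense if $W$ contains a closed ball of radius $r$. In a dense CPS, $\oplam(W)$ is relatively dense as soon as $W$ has an interior point, and uniform distribution \cite{Moo} gives
\begin{equation}\label{ud}
\lim_{\ell\to\infty}\ell^{-d}\sum_{z\in L}f(z/\ell)F(z^\star)=\dens(\cL)\int f\int F
\end{equation}
for all $f\in\Cc(\RR^d)$ and $F\in\Cc(\RR^m)$.

We also fix $\psi\in\Cc^\infty(\RR^d)$ and $\phi\in\Cc^\infty(\RR^m)$, of $L^2$-norm one and with supports so small that the $\cL$-translates of $\Psi:=\psi\otimes\phi$ have disjoint supports. Then
\begin{equation}\label{bump}
\Psi*\widetilde\Psi(0)=1\,,\qquad \Psi*\widetilde\Psi=0\ \text{ on }\cL\setminus\{0\}\,.
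\end{equation}

\begin{definition}
A \textbf{Meyer set} is a relatively dense set $\Lambda\subset\RR^d$ such that $\Lambda-\Lambda$ is uniformly discrete. A \textbf{Meyer comb} is a measure $\sum_{x\in\Lambda}w(x)\delta_x$, where $\Lambda$ is a Meyer set and $w$ is a bounded complex function.
\end{definition}

\begin{lemma}\label{embed}
Every Meyer set $\Lambda$ is contained in $\oplam(W)$ for some CPS with $m\ge1$ and some compact set $W$.
\end{lemma}
\begin{proof}
By \cite[Thm.~3.1]{Lag}, the group $L$ generated by $\Lambda$ admits an isomorphism $a:L\to\ZZ^s$, and there is a linear map $A:\RR^d\to\RR^s$ such that $a-A$ is bounded on $\Lambda$. Let $\pi:\RR^s\to\RR^d$ be the linear extension of $a^{-1}$. Relative denseness gives $\pi A=\mathrm{id}$. Hence $x^\star:=a(x)-Ax\in\ker\pi$ defines a CPS in which $\Lambda^\star$ is bounded. If $m=0$, choose $\alpha\notin\QQ L$, replace $L$ by $L+\ZZ\alpha$, and set $(x+n\alpha)^\star:=n$.
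\end{proof}

For compact $W\subset\RR^m$, let $\cH(W)$ be the set of functions $h$ in the unit ball of the Sobolev space $H^{m+1}(\RR^m)$ with $\supp(h)\subseteq W$. With the sup norm, this is a compact set of continuous functions.

\begin{definition}
A measure $\sigma$ on $\RR^d$ is a \textbf{Bragg mixture} if it has the form \eqref{mix} for some CPS, some compact set $W$ and some finite positive measure $\nu$ on $\RR^d\times\cH(W)$.
\end{definition}

To such a $\nu$ we attach the measure
\begin{equation}\label{gnu}
\gamma_\nu:=\sum_{z\in L}\Bigl(\int e^{ik\cdot z}\,h*\widetilde h(z^\star)\dd\nu(k,h)\Bigr)\delta_z\,.
\end{equation}
We have $|\widehat h(\eta)|\le C(1+|\eta|)^{-m-1}$ uniformly on $\cH(W)$. So, for $f\in\Cc^\infty(\RR^d)$, the Poisson summation formula for $\cL$ applies to $f(x)e^{ik\cdot x}\,h*\widetilde h(y)$, and may be integrated against $\nu$. This gives
\begin{equation}\label{psf}
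\widehat{\gamma_\nu}=\dens(\cL)\int\delta_k*\sigma_h\dd\nu(k,h)\,.
\end{equation}
Therefore the Bragg mixtures are exactly the measures $\widehat{\gamma_\nu}$.

\section{A Gluing Lemma for random weighted Dirac combs}

We begin by turning an autocorrelation which is attained on average into the autocorrelation of a single measure.

\begin{lemma}[Gluing Lemma]\label{glue}
Let $L\subset\RR^d$ be countable, and let $w$ be a random complex function on $L$ with $\sum_{x\in L\cap(t+[0,1]^d)}|w(x)|\le C$ for all $t$ and all outcomes. For $f\in\Cc(\RR^d)$ and a cube $I$, put
\[
X_I(f):=\sum_{y\in L\cap I}\ \sum_{x\in L}f(x-y)w(x)\overline{w(y)}\,.
\]
Let $\gamma$ be a measure such that, for each $f$, we have $|I|^{-1}\EE X_I(f)\to\gamma(f)$ as $|I|\to\infty$, uniformly in the position of $I$.

Then $\gamma$ is the autocorrelation, along balls, of a translation bounded measure $\omega=\sum_{x\in L}\omega(\{x\})\delta_x$ in which each $\omega(\{x\})$ is one of the possible values of $w(x)$.
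\end{lemma}
\begin{proof}
Partition $\RR^d$ into cubes $I_i$ by taking $[-1,1)^d$ and cutting each shell $[-4^{j+1},4^{j+1})^d\setminus[-4^j,4^j)^d$, $j\ge0$, into cubes of side $2^j$. Take independent copies $w_i$ of $w$, and let $\omega$ have the weights $w_i$ on $I_i$. This measure is translation bounded.

Fix $f$, and let $X_i$ be $X_{I_i}(f)$ computed from $w_i$. Then
\[
\omega|_{B_R}*\widetilde{\omega|_{B_R}}(f)=\sum_{I_i\subseteq B_R}X_i+o(R^d)\,.
\]
Indeed, the two sides differ only through points $y$ within a fixed distance of the faces of the cubes, or within $O(\sqrt R)$ of $\partial B_R$. By assumption, the sum on the right has expectation $|B_R|\gamma(f)+o(R^d)$.

The $X_i$ are independent, $|X_i|\le C|I_i|$, and $\sum_{I_i\subseteq B_R}|I_i|^2\le CR^{3d/2}$. By Hoeffding's inequality, the sum deviates from its expectation by more than $\epsilon R^d$ with probability at most $4\exp(-\epsilon^2R^{d/2}/C)$. By the Borel--Cantelli lemma, almost surely
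\[
|B_R|^{-1}\,\omega|_{B_R}*\widetilde{\omega|_{B_R}}(f)\longrightarrow\gamma(f)
\]
along the integers, and hence for real $R\to\infty$. Almost surely, this holds for all $f$ in a countable dense subset of $\Cc(\RR^d)$. Since the measures on the left are uniformly bounded on compact sets, they converge vaguely to $\gamma$.
\end{proof}

\begin{proposition}\label{real}
Let $(\RR^d,\RR^m,\cL)$ be a CPS. Let $(k,h)$ be a random pair, consisting of a vector $k\in\RR^d$ and a continuous function $h$ on $\RR^m$ with $\|h\|_\cW\le C$ for all outcomes. Then
\[
\gamma:=\sum_{z\in L}\EE\bigl[e^{ik\cdot z}\,h*\widetilde h(z^\star)\bigr]\delta_z
\]
is the autocorrelation of a translation bounded measure $\omega$ concentrated on $L$.

If, moreover, $h$ is always supported inside a compact set $W$, then $\omega$ can be chosen to be a Meyer comb supported inside $\oplam(W+B_r)$.
\end{proposition}
\begin{proof}
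Let $(t,u)$ be uniformly distributed in $D$ and independent of $(k,h)$. Set
\[
w(x):=|D|^{1/2}e^{ik\cdot x}h(x^\star+u)\qquad(x\in L)\,.
\]
Each unit cube of $\RR^{d+m}$ contains a bounded number of points of $\cL$, so $w$ satisfies the bound required in Lemma~\ref{glue}. For $f\in\Cc(\RR^d)$, put
\[
G(v):=\EE\sum_{z\in L}f(z)e^{ik\cdot z}h(v+z^\star)\overline{h(v)}\,.
\]
The sums of $|G(y^\star+u)|$ over the points $y\in L$ of a unit cube are uniformly bounded. If $I$ has side $\ell\ge1$, we can therefore replace the condition $y\in I$ by $y+t\in I$ at the cost of $O(\ell^{d-1})$. Since $D$ is a fundamental domain, this gives
\begin{equation}\label{unfold}
\int_D\ \sum_{y\in L\cap I}G(y^\star+u)\dd t\dd u=|I|\int_{\RR^m}G+O(\ell^{d-1})\,.
\end{equation}
The left side is $\EE X_I(f)$, and $\int G=\gamma(f)$. Both claims now follow from Lemma~\ref{glue}.
\end{proof}

\section{On the diffraction measures of Meyer combs}

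Next, we write the convolution square of a finite comb in the form \eqref{gnu}, with a bound which does not depend on the size of its support.

\begin{lemma}\label{finite}
Let $(\RR^d,\RR^m,\cL)$ be a CPS, let $W$ be compact and let $W':=W+\supp(\phi)$. For each finitely supported measure $a=\sum_x a(x)\delta_x$ on $\oplam(W)$, there is a positive measure $\nu$ on $\RR^d\times\cH(W')$ such that
\[
a*\widetilde a=\gamma_\nu\qquad\text{and}\qquad\int(1+|k|^2)\dd\nu=C_0\,\gamma_\nu(\{0\})\,,
\]
where $C_0=\|\psi\|_{H^1}^2\|\phi\|^2_{H^{m+1}}$.
\end{lemma}
\begin{proof}
Define
\[
\Psi_a(s,y):=\sum_xa(x)\Psi(s-x,y-x^\star)\,,\qquad h_k(y):=\int e^{-ik\cdot s}\Psi_a(s,y)\dd s\,.
\]
Each $h_k$ is smooth and supported inside $W'$. By \eqref{bump} and Plancherel's theorem in the variable $s$, we have for all $z\in L$
\[
a*\widetilde a(\{z\})=\Psi_a*\widetilde{\Psi_a}(z,z^\star)=\int e^{ik\cdot z}\,h_k*\widetilde{h_k}(z^\star)\dd\lambda(k)\,.
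\]
The summands of $\Psi_a$ have disjoint supports, so Plancherel's theorem also gives
\[
\int(1+|k|^2)\|h_k\|^2_{H^{m+1}}\dd\lambda(k)=C_0\sum_x|a(x)|^2\,.
\]
We take for $\nu$ the image of $\|h_k\|^2_{H^{m+1}}\dd\lambda(k)$ under $k\mapsto(k,h_k/\|h_k\|_{H^{m+1}})$.
\end{proof}

We are ready for the first main result.

\begin{theorem}[\textbf{The diffraction measures of Meyer combs}]\label{T1}
For a positive definite measure $\gamma$ on $\RR^d$, the following are equivalent.
\begin{itemize}
\item[(i)] $\gamma$ is an autocorrelation of a Meyer comb.
\item[(ii)] There is a Meyer set $\Lambda$ such that $\supp(\gamma)\subseteq\Lambda-\Lambda$ and
\[
\sum_zc(z)\gamma(\{z\})\ge0
\]
for every finitely supported function $c$ on $\Lambda-\Lambda$ for which the matrix $(c(x-y))_{x,y\in\Lambda}$ is positive semidefinite.
\item[(iii)] $\widehat\gamma$ is a Bragg mixture.
\end{itemize}
In \textup{(ii)} one can take any Meyer set which supports the comb in \textup{(i)}. In \textup{(iii)} one can take any CPS such that $\Lambda\subseteq\oplam(W)$ for a compact $W$.
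\end{theorem}
\begin{proof}
\textbf{(i) $\Rightarrow$ (ii).} If $a$ is a finitely supported measure on $\Lambda$, then $a*\widetilde a$ is supported inside $\Lambda-\Lambda$, and
\begin{equation}\label{form}
\sum_zc(z)\,a*\widetilde a(\{z\})=\sum_{x,y\in\Lambda}c(x-y)a(x)\overline{a(y)}\,.
\end{equation}
So $a*\widetilde a$ satisfies (ii). On the uniformly discrete set $\Lambda-\Lambda$, vague convergence is pointwise convergence, and hence $\gamma$ satisfies (ii).

\textbf{(ii) $\Rightarrow$ (iii).} Consider the real vector space of functions $g=\widetilde g$ on the countable set $\Lambda-\Lambda$, with the topology of pointwise convergence. Its continuous functionals are given by the finitely supported functions $c=\widetilde c$. By \eqref{form} and the Hahn--Banach theorem, $\gamma$ is the pointwise limit of a sequence of finite sums of measures $a*\widetilde a$, with $a$ finitely supported in $\Lambda$.

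Choose a CPS and a compact $W$ with $\Lambda\subseteq\oplam(W)$. By Lemma~\ref{finite}, these sums have the form $\gamma_{\nu_n}$, and $\int(1+|k|^2)\dd\nu_n\to C_0\gamma(\{0\})$. As $\cH(W')$ is compact, the sequence $(\nu_n)$ is bounded and tight. Let $\nu$ be a weak limit point. The integrands in \eqref{gnu} are bounded and continuous, so $\gamma=\gamma_\nu$. Now use \eqref{psf}.

\textbf{(iii) $\Rightarrow$ (i).} By \eqref{psf} we have $\gamma=\gamma_\nu$ for some $\nu$, which we may assume to be non-zero. Draw $(k,h)$ according to $\nu/\|\nu\|$, and apply Proposition~\ref{real} to $(k,\|\nu\|^{1/2}h)$.
\end{proof}

In particular, the three terms of the generalized Eberlein decomposition of \cite{NS} are themselves autocorrelations.

\begin{corollary}\label{C1}
If $\sigma$ is the diffraction of a Meyer comb, then so is each of $\sigma_{pp}$, $\sigma_{ac}$ and $\sigma_{sc}$.
\end{corollary}
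\begin{proof}
Write $\sigma$ as in \eqref{mix}, and let $\nu'$ be the marginal of $\nu$ on $\RR^d$. Partition $\RR^d$ into Borel sets $E_\alpha$, $\alpha\in\{pp,ac,sc\}$, with $\nu'|_{E_\alpha}=\nu'_\alpha$. The Bragg mixture $\int_{k\in E_\alpha}\delta_k*\sigma_h\dd\nu$ is a countable sum of translates of measures which are absolutely continuous with respect to $\nu'_\alpha$. Hence it is of type $\alpha$, and so it equals $\sigma_\alpha$.
\end{proof}

\section{On the continuous diffraction of Meyer sets}

We now replace the complex weights by zeros and ones, using random thinning (compare \cite{BM}). A measure is called \textbf{symmetric} if it is invariant under $k\mapsto-k$.

\begin{theorem}\label{T2}
Let $\sigma$ be a symmetric Bragg mixture. Then there is a Meyer set whose diffraction is
\[
\sigma+\sigma_0+c\lambda\,,
\]
where $\sigma_0$ is a positive pure point measure and $c\ge0$.
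\end{theorem}
\begin{proof}
By Theorem~\ref{T1} and Lemma~\ref{embed}, we may work in a CPS with $m\ge1$. Then $\sigma=\widehat\gamma$ with $\gamma(\{z\})=\EE[e^{ik\cdot z}\,h*\widetilde h(z^\star)]$, where $h$ is uniformly bounded and supported inside a compact set $W$. Since $\sigma$ is symmetric, $\gamma$ is real.

We first make the weights small. Choose $u_1,\dots,u_N$ such that the sets $W+u_j$ are disjoint. Let $\theta_1,\dots,\theta_N$ be uniform on the unit circle, independent of each other and of $(k,h)$, and put
\[
g:=N^{-1/2}\sum_{j=1}^N\theta_j\,h(\cdot-u_j)\,.
\]
We still have $\gamma(\{z\})=\EE[e^{ik\cdot z}\,g*\widetilde g(z^\star)]$. Fix $N$ so large that $(2|D|)^{1/2}|g|\le\frac12$.

Pick $p_0\in\Cc^\infty(\RR^m)$ with $0\le p_0\le1$, equal to $\frac12$ on each $W+u_j$ and equal to $1$ on some ball of radius $2r$. With $(t,u)$ uniform in $D$ and independent of the rest, set
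\[
p(x):=p_0(x^\star+u)+(2|D|)^{1/2}\re\bigl(e^{ik\cdot x}g(x^\star+u)\bigr)\in[0,1]\,.
\]
Given $p$, let $w(x)\in\{0,1\}$, $x\in L$, be independent with means $p(x)$. Given $k$, the law of $g$ is invariant under multiplication by unimodular constants. Therefore
\begin{align*}
\EE[w(x)w(y)\mid t,u]={}&p_0(x^\star+u)p_0(y^\star+u)+1_{x=y}\,J(y^\star+u)\\
&+|D|\re\EE\bigl[e^{ik\cdot(x-y)}g(x^\star+u)\overline{g(y^\star+u)}\bigm| t,u\bigr]\,,
\end{align*}
where $J:=p_0-p_0^2-|D|\,\EE|g|^2$ is non-negative, bounded and compactly supported. Applying \eqref{unfold} to each term, we see that the hypothesis of Lemma~\ref{glue} holds with the measure
\[
\dens(\cL)\sum_{z\in L}p_0*\widetilde{p_0}(z^\star)\,\delta_z+c\,\delta_0+\gamma\,,\qquad c:=\dens(\cL)\int J\,.
\]
Hence this measure is the autocorrelation of a subset $\Lambda$ of $L$. By \eqref{psf}, its Fourier transform has the stated form.

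Finally, $w(x)$ is always $0$ outside $\oplam(\supp(p_0)+B_r)$, and always $1$ on $\oplam(B)$ for a certain ball $B$ of radius $r$. So $\Lambda$ lies between these two sets, and is a Meyer set.
\end{proof}

\begin{corollary}\label{C2}
\begin{itemize}
\item[(i)] A measure is the singular continuous component of the diffraction of a Meyer set if and only if it is a symmetric, singular continuous Bragg mixture.
\item[(ii)] The absolutely continuous component of the diffraction of a Meyer set is a symmetric Bragg mixture. Conversely, for each symmetric, absolutely continuous Bragg mixture $\sigma$, some $\sigma+c\lambda$ with $c\ge0$ is such a component.
\end{itemize}
\end{corollary}
\begin{proof}
The diffraction of a real measure is symmetric, and so are its components. The claims follow from Theorem~\ref{T1}, Corollary~\ref{C1} and Theorem~\ref{T2}.
\end{proof}

\section{Positive definiteness in small internal dimension}

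Condition (ii) of Theorem~\ref{T1} only requires the matrix $c(x-y)$ to be positive on $\Lambda$, so it looks stronger than positive definiteness of $\gamma$. To compare the two, we use the following decomposition, which starts from the lift of \cite{NS3}.

\begin{lemma}\label{slice}
Let $\gamma$ be a positive definite measure supported inside $\oplam(W)$, with $W$ compact. Then there are $R>0$, a finite positive measure $\nu_0$ on $\RR^d$ and a measurable family of smooth positive definite functions $F_k$ on $\RR^m$, supported inside $B_R$, such that
\[
\gamma(\{z\})=\int e^{ik\cdot z}F_k(z^\star)\dd\nu_0(k)\quad(z\in L)\,,\qquad\int\|F_k\|_{C^{m+1}}\dd\nu_0(k)<\infty\,.
\]
\end{lemma}
\begin{proof}
The function $z\mapsto\gamma(\{z\})$ is positive definite on $L$, as one sees by testing $\gamma$ with finite sums of narrow bumps. Hence $\sum_z\gamma(\{z\})\delta_{(z,z^\star)}$ is a positive definite measure on $\RR^{d+m}$. Its convolution $\Phi$ with $\Psi*\widetilde\Psi$ is a smooth positive definite function, supported inside some $\RR^d\times B_R$. By \eqref{bump}, $\Phi(z,z^\star)=\gamma(\{z\})$.

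By Bochner's theorem, $\Phi(s,y)=\int e^{i(k\cdot s+\eta\cdot y)}\dd\rho(k,\eta)$, where the positive measure $\rho$ has moments of all orders. Disintegrate $\rho=\int\delta_k\otimes\rho_k\dd\nu_0(k)$, and put $F_k(y):=\int e^{i\eta\cdot y}\dd\rho_k(\eta)$. Only the claim about supports remains. If $|y|>R$, then $\int e^{ik\cdot s}F_k(y)\dd\nu_0(k)=0$ for all $s$, so $F_k(y)=0$ for almost all $k$. Using a countable dense set of such $y$, we get $\supp(F_k)\subseteq B_R$ for almost all $k$. On the exceptional null set we put $F_k=0$.
\end{proof}

We need two known results on squares.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] \cite{BK} A continuous positive definite function on $\RR$ with support in $[-R,R]$ equals $h*\widetilde h$ for some $h\in L^2(\RR)$ with support in $[-R/2,R/2]$.
\item[(ii)] \cite{FP,Guan} There are $N$ and $C$, depending only on $m$, such that every non-negative $f\in C^4(\RR^m)$ with $\|f\|_{C^4}\le1$ is a sum of $N$ squares of real functions of $C^{1,1}$-norm at most $C$.
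\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $(\RR^d,\RR^m,\cL)$ be a CPS, and let $\gamma$ be a positive definite measure supported inside $\oplam(W)$, with $W$ compact.
\begin{itemize}
\item[(i)] If $m\le1$, then $\gamma$ is the autocorrelation of a Meyer comb.
\item[(ii)] If $m\le3$, then $\gamma$ is the autocorrelation of a translation bounded measure concentrated on $L$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume $\gamma\ne0$. Let $F_k$ and $\nu_0$ be as in Lemma~\ref{slice}.

\textbf{(i)} For each $k$ we have $F_k=h*\widetilde h$ with $\supp(h)\subseteq B_{R/2}$. This is trivial if $m=0$, and is Theorem~\ref{known}(i) if $m=1$. The function $h$ is smooth, because $|\widehat h|^2=\widehat{F_k}$ decays rapidly. By Proposition~\ref{real}, $\sum_ze^{ik\cdot z}F_k(z^\star)\delta_z$ is the autocorrelation of a comb on the Meyer set $\Lambda:=\oplam(B_{R/2+r})$. So it satisfies condition (ii) of Theorem~\ref{T1} for this $\Lambda$, which does not depend on $k$. Integrating in $k$, we see that $\gamma$ satisfies the same condition.

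\textbf{(ii)} Fix a non-negative $\chi\in\Cc^\infty(\RR^m)$ with $\sum_{n\in\ZZ^m}\chi(\cdot-n)=1$. The non-negative functions $f_{k,n}:=\chi\,\widehat{F_k}(\cdot+n)$ satisfy
\[
\|f_{k,n}\|_{C^4}\le a_{k,n}:=C(1+|n|)^{-m-1}\|F_k\|_{C^{m+1}}\,.
\]
By Theorem~\ref{known}(ii), $f_{k,n}=\sum_{j=1}^Ng_{k,n,j}^2$ with $\|g_{k,n,j}\|^2_{C^{1,1}}\le Ca_{k,n}$. These functions vanish outside $\supp(\chi)$. They can be chosen measurably in $k$: the $N$-tuples with this support and a given $C^{1,1}$ bound form a compact set in the sup norm, and a continuous surjection between compact metric spaces has a Borel section.

Define $h=h_{k,n,j}$ by $\widehat h=g_{k,n,j}(\cdot-n)$. Since $m\le3$, the function $(1+|y|^2)^{-1}$ is in $L^2(\RR^m)$, and hence
\[
\|h\|_1\le C\|(1+|y|^2)h\|_2\le C\|g_{k,n,j}\|_{C^{1,1}}\,.
\]
Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ on $\supp(\chi)$. Then $h=h*(e^{in\cdot y}\varphi)$, which gives $\|h\|_\cW\le C\|h\|_1$. It follows that
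\[
F_k=\sum_{n,j}h_{k,n,j}*\widetilde{h_{k,n,j}}\qquad\text{and}\qquad Z:=\int\sum_{n,j}\|h_{k,n,j}\|_\cW^2\dd\nu_0(k)<\infty\,.
\]
Draw $(k,n,j)$ with probability $Z^{-1}\|h_{k,n,j}\|_\cW^2\dd\nu_0(k)$, and apply Proposition~\ref{real} to the pair $(k,Z^{1/2}h_{k,n,j}/\|h_{k,n,j}\|_\cW)$.
\end{proof}

\section{Sums of squares and curvature}

In this section we construct real measures which are almost non-negative on all functions $|\widehat\mu|^2$. Recall that the Motzkin polynomial and the Choi--Lam form,
\begin{align*}
M(s)&=s_1^4s_2^2+s_1^2s_2^4-3s_1^2s_2^2+1\,,\\
Q(s)&=s_1^2s_2^2+s_2^2s_3^2+s_3^2s_1^2+s_4^4-4s_1s_2s_3s_4\,,
\end{align*}
are non-negative but are not sums of squares of polynomials. Recall also that the sums of squares of polynomials of degree at most a given bound form a closed cone. For these facts see \cite{Mar}.

\begin{lemma}\label{flat}
Let $\Pi$ be $M$ or $Q$. There is a finitely supported real measure $\tau$ on $\RR^2$ or $\RR^4$, respectively, such that $\tau(\Pi)<0$ and, for every finite measure $\mu$,
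\[
\tau(|\widehat\mu|^2)\ge-C\iint\min(1,|x-y|)^8\dd|\mu|(x)\dd|\mu|(y)\,.
\]
\end{lemma}
\begin{proof}
By separation, some linear functional on the real polynomials of degree at most $14$ is negative at $\Pi$ and non-negative on squares. Point evaluations span the dual of this space, so the functional is a finitely supported real measure $\tau$. It satisfies $\tau(|p|^2)\ge0$ for all complex polynomials $p$ of degree at most $7$.

Let $\mu\ne0$ and fix $y$. In the integral $e^{iy\cdot s}\widehat\mu(s)=\int e^{-i(x-y)\cdot s}\dd\mu(x)$, discard the region $|x-y|>1$, and replace the exponential by its Taylor polynomial of degree $7$ on the rest. We obtain a polynomial $p_y(s)$ such that, on $\supp(\tau)$,
\[
|e^{iy\cdot s}\widehat\mu(s)-p_y(s)|\le Ca(y)\,,\qquad a(y):=\int\min(1,|x-y|)^8\dd|\mu|(x)\le\|\mu\|\,.
\]
Hence $\tau(|\widehat\mu|^2)\ge\tau(|p_y|^2)-C\|\mu\|a(y)\ge-C\|\mu\|a(y)$. Now average over $y$ with respect to $|\mu|/\|\mu\|$.
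\end{proof}

This estimate is useful only if $\mu$ is concentrated on a small set. We remove this restriction by averaging over a family of linear subspaces with varying directions.

Identify $\RR^4$ with the quaternions $\HH$, and let $q\in\{1,2\}$. For $\zeta,v\in\HH^q$, write $\zeta v:=\sum_j\zeta_jv_j\in\HH$. Fix $g\in\Cc^\infty(\HH^q)$, supported in the unit ball, with $\|g\|_2=1$. Put $g_\epsilon(w):=\epsilon^{2q}g(\epsilon w)$ and $\beta_\epsilon:=|\widehat{g_\epsilon}|^2\lambda$. Then $\beta_\epsilon$ is a probability measure, its density is positive almost everywhere, and
\begin{equation}\label{mom}
\int|v|^j\dd\beta_\epsilon(v)=C_j\,\epsilon^j\qquad(j\ge0)\,.
\end{equation}
Let $\RR^n=\HH\times\HH^q\times\RR^{n-4-4q}$, let $b:[0,1]^{4q}\to\RR^n$ be continuous, and let $\tau$ be the measure of Lemma~\ref{flat} for $Q$. For $\delta,\epsilon>0$, define a finite real measure on $\RR^n$ by
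\[
T_{\delta,\epsilon}(f):=\int_{[0,1]^{4q}}\iint f\bigl(b(\zeta)+(\delta s+\zeta v,\,v,\,0)\bigr)\dd\tau(s)\dd\beta_\epsilon(v)\dd\zeta\,.
\]

\begin{proposition}\label{curved}
For $x\in\RR^n$, denote by $x_0\in\HH$ its first component. For every finite measure $\mu$ on $\RR^n$,
\[
T_{\delta,\epsilon}(|\widehat\mu|^2)\ge-C\iint_{x_0\ne y_0}\frac{\min(1,\delta|x_0-y_0|)^8}{(\epsilon|x_0-y_0|)^{4q}}\dd|\mu|(x)\dd|\mu|(y)\,,
\]
with $C$ independent of $\delta$, $\epsilon$ and $\mu$.
\end{proposition}
\begin{proof}
Fix $\zeta$. For $x=(x_0,x',x'')$, put $A_\zeta x:=x'+(\overline{\zeta_j}\,x_0)_{j\le q}\in\HH^q$. The adjoint of left multiplication by $\zeta_j$ is left multiplication by $\overline{\zeta_j}$. Therefore
\[
x\cdot(\delta s+\zeta v,\,v,\,0)=\delta x_0\cdot s+A_\zeta x\cdot v\,.
\]
By Plancherel's theorem in $v$,
\begin{multline*}
\int\bigl|\widehat\mu\bigl(b(\zeta)+(\delta s+\zeta v,v,0)\bigr)\bigr|^2\dd\beta_\epsilon(v)\\
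=\int_{\HH^q}\Bigl|\int e^{-i\delta x_0\cdot s}\,g_\epsilon(w-A_\zeta x)\,e^{-ix\cdot b(\zeta)}\dd\mu(x)\Bigr|^2\dd w\,.
\end{multline*}
For each $w$, apply Lemma~\ref{flat} to the image of $g_\epsilon(w-A_\zeta x)e^{-ix\cdot b(\zeta)}\dd\mu(x)$ under $x\mapsto\delta x_0$. The integral $\int|g_\epsilon(w-A_\zeta x)g_\epsilon(w-A_\zeta y)|\dd w$ is at most $1$, and vanishes unless $|A_\zeta(x-y)|\le2/\epsilon$. So the $\tau$-integral of the last display is at least
\[
-C\iint_{|A_\zeta(x-y)|\le2/\epsilon}\min(1,\delta|x_0-y_0|)^8\dd|\mu|(x)\dd|\mu|(y)\,.
\]
If $x_0\ne y_0$, the map $\zeta\mapsto A_\zeta(x-y)$ is a similarity of $\RR^{4q}$ with ratio $|x_0-y_0|$. Hence the set of $\zeta$ with $|A_\zeta(x-y)|\le2/\epsilon$ has volume $C(\epsilon|x_0-y_0|)^{-4q}$. Integration in $\zeta$ gives the claim.
\end{proof}

\section{Positive definite measures which are not autocorrelations}

We first transfer inequalities of the above type from finite measures to autocorrelations. The passage to an invariant measure on the hull is standard (compare \cite{BL}).

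\begin{lemma}\label{transfer}
Let $\gamma$ be an autocorrelation of a translation bounded measure $\omega$. Let $\Gamma\subset\RR^d$ be a countable subgroup, $\iota:\Gamma\to\RR^n$ a homomorphism, and $\chi$ a bounded Borel function on $\RR^d$ with compact support. Put
\[
S(\xi):=\sum_{z\in\Gamma}\gamma(\{z\})\,\chi*\widetilde\chi(z)\,e^{-i\iota(z)\cdot\xi}\,.
\]
Let $T$ be a finite real measure on $\RR^n$, and let $A\ge0$ be such that
\begin{equation}\label{hyp}
T(|\widehat\mu|^2)\ge-A\|\mu\|^2
\end{equation}
for all finite measures $\mu$. Then $T(S)\ge-C_\omega A\|\chi\|_\cW^2$, where $C_\omega$ depends only on $\omega$.

If $\omega$ is supported inside a Meyer set $\Lambda$, it suffices to assume \eqref{hyp} when $\supp(\mu)-\supp(\mu)\subseteq\iota(\Gamma\cap(\Lambda-\Lambda))$.
\end{lemma}
\begin{proof}
The vague closure $X$ of the translates of $\omega$ is compact and metrisable, and its elements are uniformly translation bounded. Average the point masses at $\delta_{-t}*\omega$ over $t\in A_n$, where $(A_n)$ is the van Hove sequence defining $\gamma$. Let $\omega'$ be a random element of $X$ whose law is a limit point of these averages. For $f\in\Cc(\RR^{2d})$, the van Hove property gives
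\[
\EE\iint f(x,y)\dd\omega'(x)\dd\overline{\omega'}(y)=\iint f(y+z,y)\dd\gamma(z)\dd y\,.
\]
Both sides are Radon measures on $\RR^{2d}$, so the identity extends to bounded Borel functions with compact support. Hence $S=\EE S_{\omega'}$, where
\[
S_{\omega'}(\xi):=\iint_{x-y\in\Gamma}\chi(x)\overline{\chi(y)}\,e^{-i\iota(x-y)\cdot\xi}\dd\omega'(x)\dd\overline{\omega'}(y)\,.
\]
Since $\Gamma$ is countable, only the atoms of $\omega'$ contribute. Grouping them into cosets $a+\Gamma$, we get
\[
S_{\omega'}=\sum_a|\widehat{\mu_a}|^2\,,\qquad\mu_a:=\sum_{z\in\Gamma}\chi(a+z)\,\omega'(\{a+z\})\,\delta_{\iota(z)}\,.
\]
Moreover, $\sum_a\|\mu_a\|^2\le(\int|\chi|\dd|\omega'|)^2\le C_\omega\|\chi\|_\cW^2$. Apply \eqref{hyp} to each $\mu_a$, add, and take expectations.

For the last claim, note that $\Lambda-\Lambda$ is closed, and therefore contains $\supp(\omega')-\supp(\omega')$ for all $\omega'\in X$.
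\end{proof}

\begin{theorem}\label{T4}
Let $(\RR^d,\RR^m,\cL)$ be a dense CPS. For a positive definite $F\in\Cc(\RR^m)$, consider the positive definite measure $\omega_F:=\sum_{z\in L}F(z^\star)\delta_z$.
\begin{itemize}
\item[(i)] If $m\ge2$, then some $\omega_F$ is not an autocorrelation of any Meyer comb.
\item[(ii)] If $m\ge12$, then some $\omega_F$ is not an autocorrelation of any translation bounded measure.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\omega_F$ is an autocorrelation of $\omega$. Apply Lemma~\ref{transfer} with $\Gamma=L$, $\iota(z)=z^\star$ and $\chi=\ell^{-d}1_{[0,\ell)^d}$ for integers $\ell\to\infty$. Then $\|\chi\|_\cW=1$ and, by \eqref{ud}, $S$ converges boundedly and pointwise to $\dens(\cL)\widehat F$. Thus \eqref{hyp} implies
\begin{equation}\label{TF}
T(\widehat F)\ge-CA\,,
\end{equation}
with $C$ independent of $T$ and $A$. Fix $\varphi\in\Cc^\infty(\RR^m)$ with $\widehat\varphi(0)=1$, and let $\delta_j:=2^{-j}$.

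\textbf{(i)} Put $\eta_j:=2^je_1$ and $M_j(\eta):=\delta_j^6M(\eta'/\delta_j)$, where $\eta'\in\RR^2$ consists of the first two coordinates of $\eta$. Define $F$ by
\[
\widehat F(\eta):=\sum_{j\ge1}\delta_j\,M_j(\eta-\eta_j)\,|\widehat\varphi(\eta-\eta_j)|^2\,.
\]
The polynomials $M_j$ have uniformly bounded coefficients. So $F$ is a uniformly convergent sum of modulated derivatives of $\varphi*\widetilde\varphi$. It is continuous, compactly supported and positive definite, with $F(0)>0$.

Suppose that $\omega$ is supported inside a Meyer set $\Lambda$. Then $\supp(\omega_F)$ is a relatively dense subset of $\Lambda-\Lambda$. Hence each $z\in L\cap(\Lambda-\Lambda)$ is within a fixed distance of some $z'\in\supp(\omega_F)$. By Lemma~\ref{embed}, the set $(\Lambda-\Lambda)-(\Lambda-\Lambda)$ is uniformly discrete, so $z-z'$ lies in a fixed finite subset of $L$. Therefore $|z^\star|\le R$ on $L\cap(\Lambda-\Lambda)$, for some $R$. We thus need \eqref{hyp} only for measures whose support has diameter at most $R$.

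Let $\tau$ be the measure of Lemma~\ref{flat} for $M$, and let
\[
T_j(f):=\int f(\eta_j+(\delta_js,0))\dd\tau(s)\,.
\]
Apply that lemma to the image of $e^{-ix\cdot\eta_j}\dd\mu(x)$ under $x\mapsto\delta_jx'$. It shows that $T_j$ satisfies \eqref{hyp} for the measures we need, with $A=C(\delta_jR)^8$. So $T_j(\widehat F)\ge-C\delta_j^8$ by \eqref{TF}.

On the other hand, $|\eta_i-\eta_j|\ge2^{j-1}$ for $i\ne j$, and $\widehat\varphi$ decays rapidly. So the terms of $\widehat F$ with index $i\ne j$ add up to $O(\delta_j^8)$ on $\supp(T_j)$, and
\[
T_j(\widehat F)=\delta_j^7\bigl(\tau(M)+o(1)\bigr)\,.
\]
Since $\tau(M)<0$, this is a contradiction.

\textbf{(ii)} Write the points of $\RR^m$ as $\xi=(\xi_0,\xi_1,\xi_2,\xi_3)\in\HH^3\times\RR^{m-12}$, and define
\[
\widehat F(\xi):=Q(\xi_0-\xi_2\xi_1)\,|\widehat\varphi(\xi)|^2\,.
\]
Then $F\in\Cc^\infty(\RR^m)$ is positive definite. We use Proposition~\ref{curved} with $q=1$, $\epsilon=1$ and $b(\zeta)=(0,0,\zeta,0)$. For every $\rho>0$,
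\[
\sum_{j\ge1}\delta_j^{-4}\,\frac{\min(1,\delta_j\rho)^8}{\rho^4}=\sum_{j\ge1}\min\bigl((\delta_j\rho)^{-4},(\delta_j\rho)^4\bigr)\le4\,.
\]
Hence the measures $T^{(J)}:=\sum_{j=1}^J\delta_j^{-4}T_{\delta_j,1}$ satisfy \eqref{hyp} with $A$ independent of $J$. However, as $\delta\to0$,
\begin{align*}
\delta^{-4}T_{\delta,1}(\widehat F)&=\iiint Q(s)\,|\widehat\varphi(\delta s+\zeta v,v,\zeta,0)|^2\dd\tau(s)\dd\beta_1(v)\dd\zeta\\
&\longrightarrow\tau(Q)\iint|\widehat\varphi(\zeta v,v,\zeta,0)|^2\dd\beta_1(v)\dd\zeta<0\,.
\end{align*}
So $T^{(J)}(\widehat F)\to-\infty$, which contradicts \eqref{TF}.
\end{proof}

We turn to the example with finite support. For $\xi=(\xi_0,\dots,\xi_4)\in\HH^5=\RR^{20}$, let
\[
V(\xi):=\sin\xi_0+\cos\xi_3\,\sin\xi_1+\cos\xi_4\,\sin\xi_2\in\HH\,.
\]
Here $\sin$ and $\cos$ act on each real coordinate, and the products are quaternionic. With $\xi^{(1)},\dots,\xi^{(20)}$ denoting the real coordinates of $\xi$, put
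\[
P(\xi):=Q(V(\xi))+K\prod_{j=1}^{20}(1+\cos\xi^{(j)})^4=\sum_{n\in\ZZ^{20}}p_ne^{-in\cdot\xi}\,.
\]
Both summands are real and even, with frequencies in $\{-4,\dots,4\}^{20}$. The product has a strictly positive coefficient at each of these frequencies. We fix $K>0$ so large that all $p_n\ge0$. Clearly $P\ge0$.

Choose $\alpha\in\RR^{20}$ such that $1,\alpha_1,\dots,\alpha_{20}$ are linearly independent over $\QQ$, and define
\[
\Gamma:=\{(n\cdot\alpha)e_1:n\in\ZZ^{20}\}\subset\RR^d\,,\qquad\gamma_0:=\sum_np_n\,\delta_{(n\cdot\alpha)e_1}\,.
\]

\begin{theorem}\label{T5}
The measure $\gamma_0$ is positive, positive definite and finitely supported. It is not an autocorrelation of any translation bounded measure on $\RR^d$. More generally, no such autocorrelation agrees with $\gamma_0$ on $\Gamma$.
\end{theorem}
\begin{proof}
The first claim holds because $p_n\ge0$ and $\widehat{\gamma_0}$ has density $P(k_1\alpha)\ge0$. Suppose that some autocorrelation agrees with $\gamma_0$ on $\Gamma$. For small $\delta>0$, put
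\[
\epsilon:=\delta^{7/20}\,,\qquad\ell:=\epsilon^{-3}\,.
\]
Fix $\theta\in\Cc^\infty(\RR)$ with $\|\theta\|_2=1$. We apply Lemma~\ref{transfer} with $\iota((n\cdot\alpha)e_1):=n$ and
\[
\chi(x):=\ell^{-1/2}\theta(x_1/\ell)\,1_{[0,1)^{d-1}}(x_2,\dots,x_d)\,.
\]
Then $\|\chi\|_\cW^2\le C\ell$, and
\[
S(\xi)=\sum_np_n\,\theta*\widetilde\theta(n\cdot\alpha/\ell)\,e^{-in\cdot\xi}=\int P(\xi-t\alpha/\ell)\,|\widehat\theta(t)|^2\dd\lambda(t)\,.
\]
Let $T=T_{\delta,\epsilon}$, with $q=2$ and
\[
b(\zeta):=\bigl((\pi,\pi,\pi,\pi),\,0,\,0,\,\arccos\zeta_1,\,\arccos\zeta_2\bigr)\,.
\]
By Proposition~\ref{curved}, \eqref{hyp} holds with $A=C(\delta/\epsilon)^8$. Therefore
\begin{equation}\label{low}
T(S)\ge-C\ell\,(\delta/\epsilon)^8=-C\delta^{4+3/20}\,.
\end{equation}

We now compute $T(S)$. Let $s\in\supp(\tau)$, and consider the point
\[
\xi=b(\zeta)+(\delta s+\zeta v,\,v,\,0)-t\alpha/\ell\,.
\]
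If $t=0$, then $V(\xi)=-\sin(\delta s+\zeta v)+\zeta_1\sin v_1+\zeta_2\sin v_2$. We have $|\sin a-a|\le|a|^3$ for all real $a$, and $V$ is Lipschitz. So, for all $v$ and $t$,
\[
V(\xi)=-\delta s+O(E)\,,\qquad E:=\delta^3+|v|^3+|t|/\ell\,.
\]
Since $Q$ is a form of degree four, $Q(V(\xi))=\delta^4Q(s)+O(\delta^3E+E^4)$. In the second summand of $P$, each of the first four factors vanishes to order eight at $\pi$. Hence that summand is $O((\delta+|v|+|t|/\ell)^{32})$.

Integrate against the probability measure $\beta_\epsilon\otimes|\widehat\theta|^2\lambda$. By \eqref{mom}, the means of $E$ and $E^4$ are $O(\epsilon^3)$ and $O(\epsilon^{12})$, and the mean of the second summand is $O(\epsilon^{32})$. Integrating also in $s$ and $\zeta$, we get
\[
T(S)=\delta^4\tau(Q)+O(\delta^{4+1/20})\,.
\]
Since $\tau(Q)<0$, this contradicts \eqref{low} for small $\delta$.
\end{proof}

\begin{remark}
The same computation with $t=0$ gives $T(P)=\delta^4\tau(Q)+o(\delta^4)$, while $(\delta/\epsilon)^8=o(\delta^4)$. So the non-negative trigonometric polynomial $P$ cannot be written as $\sum_j|f_j|^2$ with $\sum_j\|f_j\|_A^2<\infty$, where $\|f\|_A$ is the $\ell^1$-norm of the Fourier coefficients of $f$.
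\end{remark}

\section{Applications}

Theorems~\ref{T3} and \ref{T4} combine as follows.

\begin{theorem}\label{T6}
Let $(\RR^d,\RR^m,\cL)$ be a dense CPS, and let $\mathcal P$ be the set of positive definite measures which are supported inside $\oplam(W)$ for some compact $W$.
\begin{itemize}
\item[(i)] Every element of $\mathcal P$ is an autocorrelation of a Meyer comb if and only if $m\le1$.
\item[(ii)] If $m\le3$, every element of $\mathcal P$ is an autocorrelation of a translation bounded measure.
\item[(iii)] If $m\ge12$, some element of $\mathcal P$ is not an autocorrelation of any translation bounded measure. \qed
\end{itemize}
\end{theorem}

For the Fibonacci scheme, positive definiteness is thus the only constraint on the autocorrelation of a Meyer comb. For the Ammann--Beenker and icosahedral schemes, some elements of $\mathcal P$ can be realised only by giving up the Meyer property. As positive definite measures with Meyer set support, they nevertheless satisfy all the conclusions of \cite{NS}.

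Next, we return to the pure point problem of \cite{LM,TB,Ter}.

\begin{corollary}\label{C3}
There is a positive, symmetric, translation bounded measure supported on the lattice $2\pi\ZZ^d$, whose inverse Fourier transform is a positive periodic measure with uniformly discrete support, and which is not the diffraction of any translation bounded measure.
\end{corollary}
\begin{proof}
Let $\gamma:=\gamma_0*\delta_{\ZZ^d}$, so that $\widehat\gamma=\sum_{k\in2\pi\ZZ^d}P(k_1\alpha)\delta_k$. Since $\Gamma\cap\ZZ^d=\{0\}$, the measures $\gamma$ and $\gamma_0$ agree on $\Gamma$, and Theorem~\ref{T5} applies.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{T6}(ii) holds for $4\le m\le11$, and we do not determine the least constant $c$ in Corollary~\ref{C2}(ii).
\end{remark}

\begin{remark}
The structures produced by Lemma~\ref{glue} are in general not generic for an ergodic measure. This cannot be avoided, even for bounded real combs on $\ZZ$. Indeed, by the theorem of Foia\c{s} and Str\u{a}til\u{a} \cite{FS}, certain continuous spectral measures force an ergodic stationary process to be Gaussian, and hence unbounded.
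\end{remark}

\begin{thebibliography}{99}

\bibitem{JBA} J.-B. Aujogue, \emph{Pure point/continuous decomposition of translation-bounded measures and diffraction}, arXiv:1510.06381.

\bibitem{TAO} M. Baake and U. Grimm, \emph{Aperiodic Order. Vol.~1: A Mathematical Invitation}, Cambridge University Press, 2013.

\bibitem{BKM} M. Baake, E. R. Korfanty and J. Maz\'a\v{c}, \emph{A note on measures whose diffraction is concentrated on a single sphere}, arXiv:2510.19038.

\bibitem{BL} M. Baake and D. Lenz, \emph{Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra}, Ergodic Theory Dynam. Systems \textbf{24} (2004).

\bibitem{BM} M. Baake and R. V. Moody, \emph{Diffractive point sets with entropy}, J. Phys. A \textbf{31} (1998).

\bibitem{BMRS} M. Baake, R. V. Moody, C. Richard and B. Sing, \emph{Which distributions of matter diffract? Some answers}, arXiv:math-ph/0301019.

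\bibitem{BJ} R. Balan and F. Jiang, \emph{Factorization of positive-semidefinite operators with absolutely summable entries}, arXiv:2409.20372.

\bibitem{BK} R. P. Boas and M. Kac, \emph{Inequalities for Fourier transforms of positive functions}, Duke Math. J. \textbf{12} (1945).

\bibitem{CP} A. Calder\'on and R. Pepinsky, \emph{On the phases of Fourier coefficients for positive real periodic functions}, in: Computing Methods and the Phase Problem in X-Ray Crystal Analysis, Pennsylvania State College, 1952.

\bibitem{FP} C. Fefferman and D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. USA \textbf{75} (1978).

\bibitem{FS} C. Foia\c{s} and \c{S}. Str\u{a}til\u{a}, \emph{Ensembles de Kronecker dans la th\'eorie ergodique}, C. R. Acad. Sci. Paris \textbf{267} (1968).

\bibitem{Guan} P. Guan, \emph{$C^2$ a priori estimates for degenerate Monge--Amp\`ere equations}, Duke Math. J. \textbf{86} (1997).

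\bibitem{Hof} A. Hof, \emph{On diffraction by aperiodic structures}, Comm. Math. Phys. \textbf{169} (1995).

\bibitem{KLS} T. Kuna, J. L. Lebowitz and E. R. Speer, \emph{Necessary and sufficient conditions for realizability of point processes}, Ann. Appl. Probab. \textbf{21} (2011).

\bibitem{Lag} J. C. Lagarias, \emph{Geometric models for quasicrystals I. Delone sets of finite type}, Discrete Comput. Geom. \textbf{21} (1999).

\bibitem{LM} D. Lenz and R. V. Moody, \emph{Stationary processes and pure point diffraction}, Ergodic Theory Dynam. Systems \textbf{37} (2017).

\bibitem{Mar} M. Marshall, \emph{Positive Polynomials and Sums of Squares}, American Mathematical Society, 2008.

\bibitem{Meyer} Y. Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, 1972.

\bibitem{Moo} R. V. Moody, \emph{Uniform distribution in model sets}, Canad. Math. Bull. \textbf{45} (2002).

\bibitem{Rud} W. Rudin, \emph{The extension problem for positive-definite functions}, Illinois J. Math. \textbf{7} (1963).

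\bibitem{Sch} C. Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{Schw} L. Schwartz, \emph{Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts}, C. R. Acad. Sci. Paris \textbf{227} (1948).

\bibitem{She} D. Shechtman, I. Blech, D. Gratias and J. W. Cahn, \emph{Metallic phase with long-range orientational order and no translational symmetry}, Phys. Rev. Lett. \textbf{53} (1984).

\bibitem{NS} N. Strungaru, \emph{On the Fourier analysis of measures with Meyer set support}, arXiv:1807.03815.

\bibitem{NS2} N. Strungaru, \emph{Why do (weak) Meyer sets diffract?}, arXiv:2101.10513.

\bibitem{NS3} N. Strungaru, \emph{Fourier transformable measures with Meyer set support and their lift to the cut and project scheme}, arXiv:2111.11569.

\bibitem{Ter} V. Terauds, \emph{The inverse problem of pure point diffraction -- examples and open questions}, arXiv:1303.3260.

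\bibitem{TB} V. Terauds and M. Baake, \emph{Some comments on the inverse problem of pure point diffraction}, arXiv:1210.3460.

\bibitem{WW} N. Wiener and A. Wintner, \emph{On singular distributions}, J. Math. and Phys. \textbf{17} (1939).

\end{thebibliography}

\end{document}
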